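\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cv}{\mathbf{c}}
\title{Hamiltonian structure, non-integrability, and inelastic collisions for the peakon systems of a generalized Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we consider the $N$-peakon and kink-peakon dynamical systems of the integrable equation
$m_t=bu_x+\frac12k_1[m(u^2-u_x^2)]_x+\frac12k_2(2mu_x+m_xu)$, $m=u-u_{xx}$.
Xia, Qiao and Li solved these systems for two peakons and for a kink with one peakon, and asked whether they are integrable Hamiltonian systems in general. In the case $b=0$, $k_1k_2\neq0$, the $N$-peakon system is shown to be Hamiltonian for every $N$. For $N\geq3$, however, every meromorphic first integral is functionally dependent on the momentum and the energy, so no Poisson structure makes the system meromorphically integrable. This remains true for the conservative definition of peakons, which is integrable when $k_1=0$ and when $k_2=0$. In the case $b\neq0$, $k_2=0$, the system of a weak kink with $N$ peakons on its right is also Hamiltonian, and it has only one independent meromorphic first integral when $N\geq2$. We also prove that real three-peakon collisions can be inelastic, and compute the leading change of the amplitudes.
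\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\begin{equation}
m_t+2mu_x+m_xu=0,\qquad m=u-u_{xx},
\end{equation}
has weak solutions made of $N$ peaked solitons (peakons),
\begin{equation}
u=\sum_{j=1}^Np_j(t)e^{-|x-q_j(t)|}.\label{peak}
\end{equation}
Their positions and amplitudes obey a completely integrable Hamiltonian system \cite{CH,CHH}, which was solved for all $N$ in \cite{BSS}. Positive CH peakons collide elastically: the outgoing amplitudes are a permutation of the incoming ones. Several other integrable equations pass their integrability on to their peakons in a similar way; see the survey \cite{LS}.

Our subject is the generalized CH equation \cite{Fo,Fu,XQL}
\begin{equation}
m_t=bu_x+\tfrac12k_1\left[m(u^2-u_x^2)\right]_x+\tfrac12k_2(2mu_x+m_xu),\qquad m=u-u_{xx},\label{gch}
\end{equation}
with real constants $b,k_1,k_2$. For $k_2=0$ it is the modified CH (mCH) equation \cite{Fo,Fu,OR,Q}. Xia, Qiao and Li \cite{XQL} gave a Lax pair, a bi-Hamiltonian structure and infinitely many conservation laws for (\ref{gch}). They showed that (\ref{peak}) is a weak solution for $b=0$ if
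\begin{equation}
\begin{split}
p_{j,t}&=-\tfrac12k_2p_j\sum_{k}p_k\sgn(q_j-q_k)e^{-|q_j-q_k|},\\
q_{j,t}&=-\tfrac12k_2\sum_kp_ke^{-|q_j-q_k|}+\tfrac16k_1p_j^2\\
&\quad-\tfrac12k_1\sum_{i,k}p_ip_k\big(1-\sgn(q_j-q_i)\sgn(q_j-q_k)\big)e^{-|q_j-q_i|-|q_j-q_k|},
\end{split}\label{xql}
\end{equation}
and they integrated this system for $N=2$. For $k_2=0$, $b\neq0$, they derived a similar system for the interaction of a weak kink with $N$ peakons,
\begin{equation}
u=C\sgn(x-q_0)\left(e^{-|x-q_0|}-1\right)+\sum_{j=1}^Np_je^{-|x-q_j|},\qquad C^2=-b/k_1,\label{kink}
\end{equation}
and integrated it for $N=1$, $q_0<q_1$. For both systems they left open the question of integrability with respect to some Poisson structure.

Later work on (\ref{gch}) includes the orbital stability of peakons \cite{LLOQ}, wave breaking \cite{CGLQ}, and extensions of (\ref{xql}) to larger families of equations \cite{AR,QYG}. The results closest to ours concern the mCH case $k_2=b=0$, in which the amplitudes are constant \cite{GLOQ}. There Anco and Kraus \cite{AK} found a first integral of (\ref{xql}) for all $N$ and a Hamiltonian structure for even $N$. Chang and Szmigielski \cite{CS1,CS2} interpreted the product $u_x^2m$ differently, and proved that the resulting conservative mCH peakons are explicitly solvable and Liouville integrable. To our knowledge, the two questions of \cite{XQL} have remained open for $k_1k_2\neq0$ and for $b\neq0$.

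In this paper, we first find a Hamiltonian structure for both systems (Theorem \ref{t1}). Then we determine all their meromorphic first integrals, up to functional dependence, as soon as three or more waves are present (Theorem \ref{t2}). No condition is imposed on the integrals at infinity. It follows that integrability stops exactly at the cases solved in \cite{XQL}. Unlike in the mCH case, it is not restored by passing to conservative peakons. The idea that branching of solutions in complex time obstructs single-valued integrals is due to Kozlov \cite{Ko} and Ziglin \cite{Zi}. We use it through a direct argument, based on an infinite sequence of branch points of one solution.

A second aim is to exhibit the loss of integrability in real solutions. By a Melnikov-type integral \cite{Me}, we show that three small peakons in general leave a collision with new amplitudes (Theorem \ref{t3}).

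\section{Hamiltonian structure and conserved quantities}

Put $\alpha=-k_1/2$. We treat two cases together.

{\bf Case 1 (peakons).} Here $b=0$, $k_1k_2\neq0$, and the peaks are labelled so that $q_1<\dots<q_N$. We set $I=\{1,\dots,N\}$, $\beta=-k_2/2$ and $v=0$.

{\bf Case 2 (kink and peakons).} Here $k_2=0$, $bk_1<0$ and $q_0<q_1<\dots<q_N$. We set $I=\{0,\dots,N\}$, $\beta=-2\alpha C$ and $v=\alpha C^2=b/2$.

In both cases $\alpha\beta\neq0$. Let $n$ be the number of elements of $I$, let $w_0=C$ and $w_j=p_j$ for $j\geq1$, and define
\[
L_j=\sum_{i\in I,\ i<j}w_ie^{q_i-q_j},\qquad R_j=\sum_{i\in I,\ i>j}w_ie^{q_j-q_i}.
\]
The second equation of (\ref{xql}) reads
\[
q_{j,t}=\beta(p_j+L_j+R_j)+\alpha\left[(p_j+2L_j)(p_j+2R_j)-\tfrac13p_j^2\right].
\]
The system for (\ref{kink}), given in \cite[Section 4.2]{XQL}, reads
\begin{gather*}
q_{0,t}=\alpha C(2R_0-C),\qquad p_{j,t}=k_1Cp_j(L_j-R_j),\\
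q_{j,t}=\alpha\left[(p_j+2L_j-C)(p_j+2R_j-C)-\tfrac13p_j^2\right],\qquad j\geq1.
\end{gather*}
Hence both systems take the form
\begin{equation}
\left\{\begin{array}{ll}
p_{j,t}=\beta w_j(L_j-R_j),& j\in I,\\[2pt]
q_{j,t}=c(p_j)+(\beta+2\alpha p_j)(L_j+R_j)+4\alpha L_jR_j,& j\geq1,\\[2pt]
q_{0,t}=-v+2\alpha CR_0&\text{(Case 2 only)},
\end{array}\right.\label{sys}
\end{equation}
where
\[
c(p)=v+\beta p+\theta\alpha p^2,\qquad\theta=\tfrac23 .
\]
In Case 2 we have added an auxiliary variable $p_0$, which does not enter the other equations.

In Case 1 we allow $\theta$ to be any real number. This amounts to assigning to $u_x^2$ the value $\langle u_x\rangle^2+(1-\theta)p_j^2$ at the $j$-th peak, where $\langle\cdot\rangle$ is the mean of the two one-sided limits. Weak solutions have $\theta=\frac23$. The conservative rule $\langle u_x^2\rangle$ of \cite{CS1} gives $\theta=0$.

Let $h_0(p)=-vp$, and $h_j(p)=vp+\frac12\beta p^2+\frac13\theta\alpha p^3$ for $j\geq1$. We introduce
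\begin{equation}
M=\sum_{j\in I}p_j,\qquad H=\sum_{j\in I}h_j(p_j)+\beta\sum_{i<j}w_iw_je^{q_i-q_j}.\label{MH}
\end{equation}

\begin{theorem}\label{t1}
System (\ref{sys}) is Hamiltonian, with Hamiltonian $H$, for the nondegenerate bracket
\begin{equation}
\{q_i,p_j\}=\delta_{ij},\qquad\{p_i,p_j\}=0,\qquad\{q_i,q_j\}=\frac{2\alpha}{\beta}\sgn(i-j),\label{pb}
\end{equation}
and $\{M,H\}=0$. In Case 2, the $2N$ variables $q_j-q_0$, $p_j$ $(j\geq1)$ also satisfy (\ref{pb}), and their motion is generated by $K=H+vM$, which depends on these variables only.
\end{theorem}

\begin{proof}
The bracket is constant, and $q_j+\frac\alpha\beta\sum_k\sgn(j-k)p_k$, $p_j$ are canonical coordinates for it. Put $W_j=\sum_{i\leq j<k}w_iw_ke^{q_i-q_k}$. Then $W_j=(L_j+w_j)R_j$ and $W_{j-1}=L_j(w_j+R_j)$. Therefore
\[
\frac{\partial H}{\partial q_j}=\beta w_j(R_j-L_j)=\beta(W_j-W_{j-1}),\qquad
\sum_k\sgn(j-k)\frac{\partial H}{\partial q_k}=\beta(W_{j-1}+W_j).
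\]
We obtain
\begin{equation}
\{p_j,H\}=\beta(W_{j-1}-W_j),\qquad\{q_j,H\}=\frac{\partial H}{\partial p_j}+2\alpha(W_{j-1}+W_j),\label{hw}
\end{equation}
which is (\ref{sys}). The function $M$ generates the common translation of all $q_j$, so it commutes with $H$, with $p_j$ and with $q_j-q_0$. Finally, $p_0$ cancels in $K$, and $\{q_i-q_0,q_j-q_0\}=\{q_i,q_j\}$ for $i,j\geq1$.
\end{proof}

{\bf Remark 1.} Bracket (\ref{pb}) is a linear combination of the canonical CH bracket and the mCH bracket of \cite{CS2,AK}. For system (\ref{xql}), the energy is
\[
H=-\frac{k_2}{8}\int_{-\infty}^{\infty}(u^2+u_x^2)\,dx-\frac{k_1}{9}\sum_{j=1}^Np_j^3 .
\]
Theorem \ref{t1} gives Liouville integrability for $N\leq2$ in Case 1, and for the relative motion with $N=1$ in Case 2.

\section{Asymptotic data and two-peakon solutions in complex time}

The right-hand side of (\ref{sys}) is entire, so we may regard (\ref{sys}) as a system on $\CC^{2n}$. Write $c_j=h_j'$, so that $c_0=-v$ and $c_j=c$ for $j\geq1$, and let $\cv(p)=(c_j(p_j))_{j\in I}$. With $E_j=e^{q_j-q_{j+1}}$, the system has the form
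\[
p_t=\mathcal A(p,E),\qquad q_t=\cv(p)+\mathcal B(p,E),
\]
where $\mathcal A$ and $\mathcal B$ are polynomial maps vanishing at $E=0$. In particular, $(p,E)$ obeys a closed polynomial system, for which each hyperplane $E_k=0$ is invariant.

\subsection{Asymptotic data}

For $a,y\in\CC^n$ and $j\in I$, $j<N$, put
\[
\omega_j(a)=c_j(a_j)-c_{j+1}(a_{j+1}),\qquad\xi_j=e^{y_j-y_{j+1}}.
\]
The next lemma is the usual construction of a wave operator in classical scattering.

\begin{lemma}\label{l1}
Let $U\subset\CC^n$ be an open set on which all $\operatorname{Re}\omega_j>0$. For $(a,y)\in U\times\CC^n$ there is a unique solution, defined for real $t$ near $-\infty$, such that $p-a$ and $q-y-t\cv(a)$ tend to zero exponentially as $t\to-\infty$. For small $\xi$, locally uniformly in $a$, it exists for all $t\leq0$. If $\Omega(a,y)=(p(0),q(0))$, then $\Omega(a,y)-(a,y)$ is a holomorphic function of $(a,\xi)$ and of the parameter $\alpha$, and it vanishes at $\xi=0$.
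\end{lemma}

\begin{proof}
Write $p=a+P$ and $q=y+t\cv(a)+Q$, so that $E_j=\xi_j\exp(\omega_jt+Q_j-Q_{j+1})$. We need a fixed point of the map $(P,Q)\mapsto(\tilde P,\tilde Q)$ given by
\[
\tilde P=\int_{-\infty}^t\mathcal A(a+P,E)\,dt',\qquad
\tilde Q=\int_{-\infty}^t\left[\cv(a+\tilde P)-\cv(a)+\mathcal B(a+P,E)\right]dt'.
\]
Take $0<\nu<\min_j\operatorname{Re}\omega_j$ and the norm $\sup_{t\leq0}e^{-\nu t}(|P|+|Q|)$. On the unit ball, both the size and the Lipschitz constant of this map are $O(|\xi|)$. For small $\xi$ it is thus a contraction depending holomorphically on the parameters. A shift of time reduces general $\xi$ to small $\xi$. It also brings any exponentially convergent solution into the unit ball when $\nu$ is small, which gives uniqueness.
\end{proof}

We call $(a,y)$ the asymptotic data of the solution. The map $\Omega$ is locally biholomorphic for small $\xi$, and the induced map $(a,\xi)\mapsto(p,E)$ is locally biholomorphic near $\xi=0$ and preserves the coordinate hyperplanes. In asymptotic data the flow is $y\mapsto y+t\cv(a)$, and
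\begin{equation}
M=\sum_ja_j,\qquad H=\sum_jh_j(a_j).\label{MHa}
\end{equation}

\subsection{An isolated pair of peakons}

Suppose that $j\geq1$ and $E_k=0$ for all $k\neq j$. Then the peakons $j$, $j+1$ obey the two-peakon system, while the other $p_i$ and $q_{i,t}$ are constant. Let us label the pair $1,2$, and put
\[
\Gamma=1+\frac{\theta\alpha}{\beta}(a_1+a_2),\qquad\omega=c(a_1)-c(a_2)=\beta\Gamma(a_1-a_2),\qquad
\kappa=\frac\alpha\beta\Big(2-\frac\theta\Gamma\Big)(a_1-a_2).
\]
For $a_1a_2\omega\neq0$, the solution with data $(a,y)$ is
\begin{equation}
\begin{gathered}
p_1=\frac{a_1+a_2z}{1+z},\qquad p_2=\frac{a_2+a_1z}{1+z},\qquad z=\frac{a_1a_2e^{y_1-y_2+\omega t}}{\Gamma(a_1-a_2)^2},\\
q_1=y_1+c(a_1)t-\ln\Big(1+\frac{a_2z}{a_1}\Big)+\frac{\kappa z}{1+z},\\
q_2=y_2+c(a_2)t+\ln\Big(1+\frac{a_1z}{a_2}\Big)+\frac{\kappa z}{1+z}.
\end{gathered}\label{two}
\end{equation}
For $\theta=\frac23$ this is a form of the solution found in \cite{XQL}. It is verified by the identities
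\begin{gather*}
p_1p_2e^{q_1-q_2}=\frac{\Gamma(a_1-a_2)^2z}{(1+z)^2}=\frac{p_{2,t}}\beta=-\frac{p_{1,t}}\beta,\\
c(p_i)=c(a_i)+(-1)^i\frac{\omega z}{1+z}-\frac{\theta\alpha(a_1-a_2)^2z}{(1+z)^2},\qquad i=1,2 .
\end{gather*}

A third wave far to the left feels the pair through the quantity
\begin{equation}
\begin{gathered}
p_1e^{-q_1}+p_2e^{-q_2}=a_1^{-1}e^{-y_1-\kappa-c(a_1)t}\,G(z),\\
G(z)=\frac{(a_1+a_2z)^2+\Gamma(a_1-a_2)^2z}{1+z}\exp\Big(\frac\kappa{1+z}\Big).
\end{gathered}\label{G}
\end{equation}
For the CH equation we have $\Gamma=1$ and $\kappa=0$, and $G$ is regular at $z=-1$. In general, we define
\[
\rho(a_1,a_2,\lambda)=\Res_{\tau=0}\ e^{(\lambda-c(a_1))\tau}\,G(-e^{\omega\tau}).
\]
This function is holomorphic on the connected set $\omega\neq0$ in $\CC^3$. Call an index $j$ \emph{interior} if $j-1$ and $j+1$ belong to $I$. There are $n-2$ interior indices, and all satisfy $j\geq1$.

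\begin{lemma}\label{l2}
For each interior $j$, the function $\rho_j(a)=\rho\big(a_j,a_{j+1},c_{j-1}(a_{j-1})\big)$ does not vanish identically on any nonempty open set.
\end{lemma}

\begin{proof}
By connectedness it is enough to find one point where $\rho_j\neq0$.

In Case 1, choose the pair so that $a_1a_2\omega\kappa\neq0$, which is possible since $\alpha\neq0$. Then $G(-e^{\omega\tau})$ has an essential singularity at $\tau=0$. The derivatives of $\rho$ in $\lambda$ at $\lambda=c(a_1)$ are the coefficients of its principal part. Hence $\rho\neq0$ for some $\lambda$, and the nonconstant polynomial $c$ takes this value.

In Case 2, we have $\theta=\frac23$, and we choose the pair so that $\Gamma=\frac13$ and $a_1\neq a_2$. Then $\kappa=0$, the singularity is a simple pole, and $\rho=-\frac23(a_1-a_2)^2/\omega\neq0$ for every $\lambda$.
\end{proof}

\section{Non-integrability of the $N$-peakon and kink-peakon systems}

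By a meromorphic first integral we mean a meromorphic function on the whole complex phase space which is annihilated by the vector field. For example, every rational function of $p_j$, $q_j$ and $e^{-|q_i-q_j|}$ extends from the ordered sector to a meromorphic function.

\begin{theorem}\label{t2}
{\rm(a)} In Case 1, let $N\geq3$ and let $\theta$ be arbitrary. Every first integral $F$ of (\ref{sys}) that is meromorphic on $\CC^{2N}$ satisfies
\begin{equation}
dF\wedge dM\wedge dH=0.\label{dep}
\end{equation}
{\rm(b)} In Case 2, let $N\geq2$. Every first integral $F(q_0,\dots,q_N,p_1,\dots,p_N)$ that is meromorphic on $\CC^{2N+1}$ satisfies $dF\wedge dK=0$.

Consequently, neither system is Liouville integrable by meromorphic first integrals, for any Poisson structure. The same holds for the relative motion in Case 2.
\end{theorem}

The last assertions follow from (a) and (b). Indeed, on a Poisson manifold of any rank, Liouville integrability requires a number of independent integrals that is at least half of the dimension. Moreover, it suffices to prove (\ref{dep}) on $\CC^{2n}$ in both cases, for $n\geq3$. In Case 2, the functions $F$ and $K=H+vM$ do not depend on $p_0$, so contracting (\ref{dep}) with $\partial/\partial p_0$ gives (b). The proof of (\ref{dep}) occupies the next four subsections.

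\subsection{The integral in asymptotic data}

In Case 1, fix a real $a_*$ with $a_*c(a_*)c'(a_*)\neq0$. In Case 2, take $a_*=C$. Then
\begin{equation}
c(C)-c_0=\tfrac23\alpha C^2=\tfrac13b,\qquad c'(C)=-\tfrac23\alpha C,\qquad c''=\tfrac43\alpha.\label{cC}
\end{equation}
Changing the signs of $b$ and $k_1$ only reverses time, so in Case 2 we may assume $b<0$, that is, $c_0>c(C)$.

Choose a small neighbourhood of $a_*$, not containing $0$, which $c$ maps biholomorphically onto a disc centred at $c(a_*)$. Let $U$ be the set of $a\in\CC^n$ such that $a_1,\dots,a_N$ lie in this neighbourhood and all $\operatorname{Re}\omega_j>0$. From now on $c_j$, $c_j'$ and $\cv$ are evaluated at $a$. In the coordinates $c_1,\dots,c_N$ (together with $a_0$ in Case 2) the set $U$ is convex, and so it is connected. It contains points at which all $\omega_j$ are real and positive, and the $\omega_j$ have independent differentials on it.

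Let $F$ be a meromorphic first integral. For real $t$ near $-\infty$, the function
\[
f(a,y)=F\big(\Omega(a,y+t\cv(a))\big)
\]
is independent of $t$. It is therefore meromorphic on all of $U\times\CC^n$, and $\cv\cdot f_y=0$, where $f_y$ denotes the gradient in $y$. Hence
\begin{equation}
f(a,y+t\cv(a))=f(a,y)\qquad\text{for all }t\in\CC.\label{flow}
\end{equation}

For interior $j$, let $S_j$ be the skew-symmetric $n\times n$ matrix whose only nonzero block is
\[
\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}
\]
in the rows and columns $j-1,j,j+1$. Define the vectors
\begin{equation}
Z_j(a)=S_j\cv,\qquad Y_j(a)=\operatorname{diag}(c_i')\,Z_j,\qquad\hat Y_j(a)=(Z_j\cdot\partial_a)Y_j.\label{ZY}
\end{equation}
The last nonzero entry of $Z_j$ is $\omega_{j-1}$, in position $j+1$. Thus the $n-2$ vectors $Z_j$ form a basis of the space
\begin{equation}
\Big\{V\in\CC^n:\ \sum_iV_i=\sum_ic_iV_i=0\Big\}.\label{ker}
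\end{equation}
By (\ref{MHa}), this is the common kernel of $dM$ and $dH$ in the variables $a$.

\subsection{Continuation around a complex singularity}

Fix an interior $j$, and put $\mu_k=\exp(2\pi\mathrm i\,\omega_k/\omega_j)$. By perturbing a point of $U$ at which all $\omega_k$ are positive, we can arrange that $0<\operatorname{Im}(\omega_{j-1}/\omega_j)<\operatorname{Im}(\omega_k/\omega_j)$ for $k\neq j-1,j$. In view of Lemma \ref{l2}, there is then a point $a^0\in U$ at which
\begin{equation}
\rho_j\neq0,\qquad|\mu_{j-1}|<1,\qquad|\mu_k|<|\mu_{j-1}|\quad(k\neq j-1,j).\label{mu}
\end{equation}
Let $\xi^0$ have a small nonzero $j$-th entry and all other entries zero. The data $(a^0,\xi^0)$ describe the isolated pair $j$, $j+1$, which is given by (\ref{two}). Let $t_*$ be a zero of $1+z$. Let $\Lambda$ be a path in the $t$-plane that runs from $0$ to a point near $t_*$, goes once around a small positively oriented circle about $t_*$, and returns the same way. We choose it to avoid all singularities of (\ref{two}).

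The logarithms in (\ref{two}) are regular at $t_*$, because the two amplitudes are different. So $p$ and $E$ return to their initial values along $\Lambda$, and $\oint_\Lambda q_t\,dt=0$. Every solution with $(a,\xi)$ near $(a^0,\xi^0)$ can also be continued along $\Lambda$. Its end point is $\Omega(a+\Delta a,y+\Delta y)$, where $\Delta a$ and $\Delta y$ are holomorphic functions of $(a,\xi)$ that vanish when $\xi_k=0$ for all $k\neq j$. Thus
\begin{equation}
(\Delta a,\Delta y)=\xi_{j-1}(V,\tilde V)+O\Big(|\xi_{j-1}|^2+\sum_{k\neq j-1,j}|\xi_k|\Big),\label{exp}
\end{equation}
where $V$ and $\tilde V$ are holomorphic in $(a,\xi_j)$. Since $F$ is single-valued and constant along solutions,
\begin{equation}
f(a+\Delta a,y+\Delta y)=f(a,y).\label{mon}
\end{equation}

\begin{lemma}\label{l3}
Near $(a^0,\xi_j^0)$ we have $V=\chi Z_j$, where $\chi$ is a holomorphic function without zeros.
\end{lemma}

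\begin{proof}
To compute $V$ we may set $\xi_k=0$ for $k\neq j-1,j$. Then $p_i=a_i$ is constant for $i\notin\{j-1,j,j+1\}$, so $V_i=0$ for these $i$. Conservation of $M$ and $H$ puts $V$ in the space (\ref{ker}). Hence $V$ is a multiple of $Z_j$.

The difference $p_{j-1}(0)-a_{j-1}$ equals $\xi_{j-1}$ times a holomorphic function of $(a,\xi)$. Continuation along $\Lambda$ changes $a$ and $\xi_j$ by $O(\xi_{j-1})$, and it changes $\xi_{j-1}$ by $O(\xi_{j-1}^2)$. Consequently
\[
\Delta a_{j-1}=\oint_\Lambda p_{j-1,t}\,dt+O(\xi_{j-1}^2)=-\beta\oint_\Lambda w_{j-1}R_{j-1}\,dt+O(\xi_{j-1}^2).
\]
By (\ref{G}), we have $R_{j-1}=\xi_{j-1}a_j^{-1}e^{-\kappa+\omega_{j-1}t}G(z)+O(\xi_{j-1}^2)$ on $\Lambda$. Therefore
\[
V_{j-1}=-2\pi\mathrm i\,\beta\,w_{j-1}\,a_j^{-1}e^{-\kappa+\omega_{j-1}t_*}\rho_j(a),
\]
where $w_{j-1}$ now stands for $a_{j-1}$ or $C$. This is nonzero by (\ref{mu}).
\end{proof}

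\subsection{Differential equations for the integral}

The singularity $t_*$ recurs with period $2\pi\mathrm i/\omega_j$. By (\ref{mu}), the other waves recede along this sequence, so the corresponding changes of the data tend to zero. This turns (\ref{mon}) into differential equations.

\begin{lemma}\label{l4}
For each interior $j$, we have $Y_j\cdot f_y=\hat Y_j\cdot f_y=0$ on $U\times\CC^n$. Moreover, on some nonempty open set, $Z_j\cdot f_a+\eta(a)\cdot f_y=0$ for a holomorphic vector $\eta(a)$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the nonempty open set of points $(a,y)$ at which $f$ is holomorphic and $(a,\xi_j)$ is near $(a^0,\xi_j^0)$. Fix $(a,y)\in\mathcal O$, and put $T(a)=2\pi\mathrm i\,\cv(a)/\omega_j(a)$. For a positive integer $l$, the shift $y\mapsto y+lT(a)$ leaves $\xi_j$ unchanged and multiplies $\xi_k$ by $\mu_k^l$. So for large $l$ we may apply (\ref{mon}) near the shifted point. Denote the increments there by $\Delta_la$ and $\Delta_ly$. Removing the shift by (\ref{flow}) on both sides, we get
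\[
f\Big(a+\Delta_la,\ y+\Delta_ly-l\,[T(a+\Delta_la)-T(a)]\Big)=f(a,y).
\]
By (\ref{mu}) and (\ref{exp}), there is $0<\vartheta<1$ such that
\[
(\Delta_la,\Delta_ly)=\xi_{j-1}\mu_{j-1}^l\left[(V,\tilde V)+O(\vartheta^l)\right].
\]
We expand $f$ at $(a,y)$ and divide by $\xi_{j-1}\mu_{j-1}^l$. This gives
\[
V\cdot f_a+\tilde V\cdot f_y-l\,\big((V\cdot\partial_a)T\big)\cdot f_y=O\big(l\vartheta^l+l^2|\mu_{j-1}|^l\big).
\]
The left-hand side is affine in $l$ and the right-hand side tends to zero. Hence both coefficients vanish. By Lemma \ref{l3}, the vector $(V\cdot\partial_a)T$ equals $2\pi\mathrm i\chi Y_j/\omega_j$ plus a multiple of $\cv$. Since $\cv\cdot f_y=0$, we conclude that on $\mathcal O$
\begin{equation}
Y_j\cdot f_y=0,\qquad Z_j\cdot f_a+\chi^{-1}\tilde V\cdot f_y=0.\label{pde}
\end{equation}
The first equation extends to $U\times\CC^n$ by the identity theorem.

Now fix $(a^1,y^1)\in\mathcal O$. Let $\eta(a)$ be the vector $\chi^{-1}\tilde V$ with $\xi_j$ frozen at its value at $y^1$, and set
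\[
D=Z_j\cdot\partial_a+\eta(a)\cdot\partial_y,\qquad X=\cv\cdot\partial_y.
\]
We have $[D,X]=Y_j\cdot\partial_y$, so $X(Df)=0$. By (\ref{pde}), the function $Df$ vanishes near $(a^1,y^1)$ on the hypersurface $y_j-y_{j+1}=y^1_j-y^1_{j+1}$. This hypersurface is transversal to $X$, because $\omega_j\neq0$. Hence $Df=0$ in a neighbourhood of $(a^1,y^1)$. The commutator $[D,Y_j\cdot\partial_y]=\hat Y_j\cdot\partial_y$ then annihilates $f$ in that neighbourhood, and therefore everywhere.
\end{proof}

\subsection{Completion of the proof}

We claim that the vectors $\cv$, $Y_j$, $\hat Y_j$ span $\CC^n$ at some point of $U$.

{\bf For Case 1,} take real numbers $x_1>\dots>x_N$, and choose $a$ so that $c_i=c(a_*)+\epsilon x_i$ with small $\epsilon>0$. Let $\mathbf 1=(1,\dots,1)$. Then $Z_j=\epsilon S_jx$, and (\ref{ZY}) gives $(\hat Y_j)_i=c''\,(Z_j)_i^2+c_i'\,(S_jY_j)_i$. As $\epsilon\to0$,
\[
\cv\to c(a_*)\mathbf 1,\qquad\epsilon^{-1}Y_j\to c'(a_*)S_jx,\qquad\epsilon^{-1}\hat Y_2\to c'(a_*)^2S_2^2x.
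\]
The vectors $S_jx$ form a basis of the orthogonal complement of $\mathbf 1$ and $x$. The vector $S_2^2x$ is orthogonal to $\mathbf 1$, while $x\cdot S_2^2x=-|S_2x|^2\neq0$. The $N$ limiting vectors are thus independent, and the claim holds for small $\epsilon$.

{\bf For Case 2,} the entry of $\cv$ in position $0$ is $-v\neq0$. That of each $Y_j$ and $\hat Y_j$ vanishes, since $c_0'=0$. The last nonzero entry of $Y_j$ is in position $j+1$. So it suffices to show that $Y_1$ and $\hat Y_1$, which are supported in positions $1,2$, are independent. In these positions
\[
Y_1=\big(c_1'(c_2-c_0),\ -c_2'(c_1-c_0)\big).
\]
At $a_1=a_2=C$ we have $Z_1\cdot\partial_a=\frac b3(\partial_{a_1}-\partial_{a_2})$, and (\ref{cC}) yields
\[
Y_1=\tfrac b3\,c'(C)\,(1,-1),\qquad
\hat Y_1=\tfrac b3\left(\tfrac b3c''-c'(C)^2\right)(1,1)=\tfrac4{27}\,b\,\alpha^2C^2\,(1,1).
\]
These vectors are independent, and they remain so at nearby points of $U$.

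The claim and Lemma \ref{l4} show that $f_y=0$ on an open set, and hence on $U\times\CC^n$. By the last part of Lemma \ref{l4} and the identity theorem, $Z_j\cdot f_a=0$ everywhere, for every interior $j$. Since the $Z_j$ span (\ref{ker}), we obtain $df\wedge dM\wedge dH=0$. As $\Omega$ is locally biholomorphic, (\ref{dep}) holds on an open subset of $\CC^{2n}$, and so on all of $\CC^{2n}$. Theorem \ref{t2} is proved. \hfill$\Box$

\medskip
{\bf Remark 2.} Theorem \ref{t2} also covers first integrals that are algebraic over the field of meromorphic functions. Indeed, differentiating the monic minimal polynomial of such an integral along the flow shows that its coefficients are first integrals. In particular, no third integral can come from the spectrum of a Lax matrix whose entries are algebraic over this field, as are those of the CH matrix $\mathcal L_{ij}=\sqrt{p_ip_j}\,e^{-|q_i-q_j|/2}$.

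{\bf Remark 3.} Some restriction on the class of integrals is necessary. As in other scattering problems, the incoming amplitudes $a_j$ are real analytic first integrals on the open set of real solutions given by Lemma \ref{l1}. For real solutions, the natural question is whether the outgoing amplitudes agree with the incoming ones.

\section{Inelastic three-peakon collisions in the case $b=0$}

Consider Case 1 with $N=3$ and real variables. For $\epsilon>0$, the substitution $p=\epsilon\tilde p/\beta$, $t=\tilde t/\epsilon$ replaces $(\alpha,\beta)$ by $(-2\epsilon k_1/k_2^2,\,1)$. Small peakons of any equation (\ref{gch}) with $b=0$, $k_1k_2\neq0$ are therefore described by (\ref{sys}) with $\beta=1$ and small $\alpha\neq0$. We adopt this normalization.

For $\alpha=0$ we have the CH system, about which we use the following facts from \cite{BSS} (see also \cite{LS}). Let $a_1>a_2>a_3>0$. The solution with asymptotic data $(a,y)$ exists for all real $t$ and keeps $q_1<q_2<q_3$. As $t\to+\infty$, the peakons separate and $p\to(a_3,a_2,a_1)$. The outer amplitudes are
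\begin{equation}
p_3=\frac{\sum_ia_iB_i}{\sum_iB_i},\qquad p_1=\frac{\sum_ia_iB_i^*}{\sum_iB_i^*},\qquad
B_i=B_i(0)e^{a_it},\qquad B_i^*=\frac{a_i^2(a_j-a_k)^2}{B_i},\label{bss}
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$, $B_i(0)>0$, and $\ln B_i(0)-y_i$ depends only on $a$.

By translations in $x$ and $t$ we may take $B_1(0)=B_3(0)=1$ and $B_2(0)=r>0$. The parameter $r$ fixes the incoming position of the middle peakon. Put
\[
d_1=a_1-a_2,\qquad d_2=a_2-a_3,\qquad d=d_1+d_2,\qquad\sigma=\frac{d_1}d,\qquad\zeta=\Big(\frac{a_1d_2}{a_3d_1}\Big)^2,
\]
and define, with $p_1$ and $p_3$ given by (\ref{bss}),
\begin{equation}
A(r)=-\int_{-\infty}^{\infty}(p_3-a_2)\,p_{1,t}\,dt.\label{A}
\end{equation}

\begin{theorem}\label{t3}
Fix $a_1>a_2>a_3>0$ and $r>0$. For small real $\alpha$, the solution of (\ref{sys}) with the corresponding data $(a,y)$ exists for all real $t$, keeps $q_1<q_2<q_3$, and satisfies $p\to(a_3^+,a_2^+,a_1^+)$ as $t\to+\infty$, where
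\begin{equation}
(a_1^+,a_2^+,a_3^+)=(a_1,a_2,a_3)+2(1-\theta)\,\alpha\,rA'(r)\Big(-\frac{d_2}d,\ 1,\ -\frac{d_1}d\Big)+O(\alpha^2).\label{out}
\end{equation}
The function $A$ is real analytic on $(0,\infty)$, and
\begin{equation}
\lim_{r\to\infty}rA(r)=\frac{\pi d_1^2\,\zeta^\sigma}{\sin\pi\sigma}\Big(1-\frac{a_3^2}{a_1^2}\Big)>0.\label{lim}
\end{equation}
Hence, if $\theta\neq1$, then for every $r$ outside a discrete subset of $(0,\infty)$ the collision is inelastic for all sufficiently small $\alpha\neq0$. This includes both weak and conservative peakons.
\end{theorem}

\begin{proof}
Lemma \ref{l1} with time reversed provides outgoing data near $p=(a_3,a_2,a_1)$, $E=0$. Combine the two versions of the lemma with analytic dependence on parameters over a long finite time interval. It follows that, for small $\alpha$, the solution is global and ordered, and $a^+$ is analytic in $\alpha$. It also follows that $E_1$ and $E_2$ decay exponentially as $|t|\to\infty$, uniformly in $\alpha$. Write $a_i^+=a_i+\alpha\phi_i+O(\alpha^2)$. Conservation of $M$ and $H$ gives
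\begin{equation}
\sum_i\phi_i=0,\qquad\sum_ia_i\phi_i=0.\label{phi}
\end{equation}

For a third relation we use the cubic CH integral \cite{CH,CHH}
\[
J=\tfrac13\operatorname{tr}\mathcal L^3=\tfrac13\sum_jp_j^3+W_1(p_1+p_2)+W_2(p_2+p_3).
\]
By (\ref{hw}), along (\ref{sys}) we have $J_t=\alpha\sum_j\big[\theta p_j^2+2(W_{j-1}+W_j)\big]\,\partial J/\partial q_j$. We integrate over $t$, divide by $\alpha$, and let $\alpha\to0$. Since $\partial J/\partial q_j=O(|E|)$, dominated convergence gives
\begin{equation}
\sum_ia_i^2\phi_i=\int_{-\infty}^\infty\sum_j\big[\theta p_j^2+2(W_{j-1}+W_j)\big]\frac{\partial J}{\partial q_j}\,dt,\label{mel}
\end{equation}
where the integral is taken along the CH solution.

Let $s$ be the time of the canonical flow of $J$, so that $\partial J/\partial q_j=-p_{j,s}$. This flow commutes with the CH flow, and at $E=0$ it reduces to $p_s=0$, $q_{i,s}=p_i^2$. It therefore acts on asymptotic data by $y_i\mapsto y_i+a_i^2s$. Now
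\begin{equation}
a_i^2=(a_1+a_3)a_i-a_1a_3-d_1d_2\,\delta_{i2},\label{sq}
\end{equation}
and a common shift of the $y_i$ does not affect $p$. Hence $p_s=(a_1+a_3)p_t-d_1d_2\,r\,p_r$.

Put $\Pi=p_{1,t}p_{3,s}-p_{3,t}p_{1,s}$. Since $W_1=-p_{1,t}$, $W_2=p_{3,t}$ and $M_s=0$, we have
\[
\sum_j(W_{j-1}+W_j)\,p_{j,s}=W_1(p_1+p_2)_s+W_2(p_2+p_3)_s=\Pi .
\]
In the same way, the identity $J_s=0$ becomes
\[
\sum_jp_j^2\,p_{j,s}=-2\Pi+\big[p_{1,s}(M-p_3)-p_{3,s}(M-p_1)\big]_t .
\]
The last term integrates to zero. So the right-hand side of (\ref{mel}) equals $-2(1-\theta)\int\Pi\,dt$. Differentiating (\ref{A}) in $r$ and integrating by parts, we find
\[
\int_{-\infty}^\infty\Pi\,dt=-d_1d_2\,r\int_{-\infty}^\infty(p_{1,t}p_{3,r}-p_{3,t}p_{1,r})\,dt=d_1d_2\,rA'(r).
\]
By (\ref{phi}) and (\ref{sq}), the left-hand side of (\ref{mel}) equals $-d_1d_2\phi_2$. Thus $\phi_2=2(1-\theta)rA'(r)$, and (\ref{phi}) then yields (\ref{out}).

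It remains to study $A$. From (\ref{bss}),
\[
p_3-a_2=\frac{d_1e^{d_1t}-d_2e^{-d_2t}}{e^{d_1t}+r+e^{-d_2t}},\qquad
-p_{1,t}=\sum_{i<j}\frac{(a_i-a_j)^2B_i^*B_j^*}{(B_1^*+B_2^*+B_3^*)^2}.
\]
These formulas show that (\ref{A}) converges locally uniformly for $\operatorname{Re}r>0$, so $A$ is analytic.

Let $r\to\infty$. After multiplication by $r$, the two terms of $-p_{1,t}$ with $B_2^*$ in the numerator are bounded by a constant times $(e^{-d_1t}+e^{d_2t})^{-1}$. The factor $p_3-a_2$ is bounded and tends to zero pointwise, so these terms contribute nothing to $\lim rA(r)$. The remaining term increases to $d^2x/(1+x)^2=O(e^{-d|t|})$, where $x=B_3^*/B_1^*=e^{d\,t}/\zeta$. Also $r|p_3-a_2|\leq d_1e^{d_1t}+d_2e^{-d_2t}$. By dominated convergence,
\[
\lim_{r\to\infty}rA(r)=d\int_0^\infty\frac{d_1(\zeta x)^\sigma-d_2(\zeta x)^{\sigma-1}}{(1+x)^2}\,dx
=\frac{\pi}{\sin\pi\sigma}\left(d_1^2\zeta^\sigma-d_2^2\zeta^{\sigma-1}\right).
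\]
Here we used $\int_0^\infty x^\lambda(1+x)^{-2}dx=\pi\lambda/\sin\pi\lambda$ for $0<|\lambda|<1$. This proves (\ref{lim}). So $A$ tends to zero without being identically zero, and the zeros of $A'$ are isolated. Finally, the $a_i$ are distinct and $a^+$ is close to $a$, so $a^+$ can be a permutation of $a$ only if $a^+=a$.
\end{proof}

{\bf Remark 4.} The peaks in Theorem \ref{t3} never meet. The inelasticity is therefore independent of any rule for continuing a weak solution through an overlap. It is a three-body effect, since in the two-peakon solution (\ref{two}) the amplitudes are simply exchanged.

\section{Conclusions and discussions}

In this paper, we have answered the two questions of \cite{XQL}, for $k_1k_2\neq0$ and for $b\neq0$ respectively. The $N$-peakon system is Hamiltonian for all $N$, and it is meromorphically Liouville integrable if and only if $N\leq2$. This holds for every value of the regularization parameter $\theta$. The motion of $N\geq1$ peakons relative to a weak kink on their left is Hamiltonian as well, and it is meromorphically Liouville integrable if and only if $N=1$. Furthermore, small weak or conservative peakons in general collide inelastically when there are three of them. Thus the integrability of equation (\ref{gch}) is not inherited by its multi-peakons when both nonlinearities are present.

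Our argument needs $\beta\neq0$. It does not decide the integrability of the weak mCH peakons with $k_2=b=0$, a question also raised in \cite{AK}. We have not determined the first integrals in the sectors where the kink lies between peakons, nor the size of the inelastic effect at large amplitude.

\begin{thebibliography}{99}
\bibitem{CH} R. Camassa and D.D. Holm, Phys. Rev. Lett. 71 (1993) 1661.
\bibitem{CHH} R. Camassa, D.D. Holm and J.M. Hyman, Adv. Appl. Mech. 31 (1994) 1.
\bibitem{BSS} R. Beals, D.H. Sattinger and J. Szmigielski, Adv. Math. 154 (2000) 229.
\bibitem{LS} H. Lundmark and J. Szmigielski, Physica D 440 (2022) 133446; arXiv:2203.12954.
\bibitem{Fo} A.S. Fokas, Physica D 87 (1995) 145.
\bibitem{Fu} B. Fuchssteiner, Physica D 95 (1996) 229.
\bibitem{XQL} B. Xia, Z. Qiao and J. Li, {\it Integrable system with peakon, weak kink, and kink-peakon interactional solutions}, arXiv:1205.2028.
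\bibitem{OR} P.J. Olver and P. Rosenau, Phys. Rev. E 53 (1996) 1900.
\bibitem{Q} Z.J. Qiao, J. Math. Phys. 47 (2006) 112701.
\bibitem{LLOQ} X. Liu, Y. Liu, P.J. Olver and C. Qu, Nonlinearity 27 (2014) 2297.
\bibitem{CGLQ} R.M. Chen, F. Guo, Y. Liu and C. Qu, J. Funct. Anal. 270 (2016) 2343.
\bibitem{AR} S.C. Anco and E. Recio, J. Phys. A: Math. Theor. 52 (2019) 125203; arXiv:1609.04354.
\bibitem{QYG} G. Qin, Z. Yan and B. Guo, arXiv:2112.10361.
\bibitem{GLOQ} G. Gui, Y. Liu, P.J. Olver and C. Qu, Commun. Math. Phys. 319 (2013) 731.
\bibitem{AK} S.C. Anco and D. Kraus, Discrete Contin. Dyn. Syst. 38 (2018) 4449; arXiv:1708.02520.
\bibitem{CS1} X.K. Chang and J. Szmigielski, Commun. Math. Phys. 358 (2018) 295; arXiv:1705.06451.
\bibitem{CS2} X.K. Chang and J. Szmigielski, J. Nonlinear Math. Phys. 24 (2017) 584; arXiv:1707.04989.
\bibitem{Ko} V.V. Kozlov, Prikl. Mat. Mekh. 42 (1978) 400.
\bibitem{Zi} S.L. Ziglin, Funct. Anal. Appl. 16 (1982) 181; 17 (1983) 6.
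\bibitem{Me} V.K. Melnikov, Trans. Moscow Math. Soc. 12 (1963) 1.
\end{thebibliography}
\end{document}
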